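\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\partial}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\rot}{{\rm rot}\,}
\newcommand{\sgn}{{\rm sgn}\,}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Stabilizing the Damped Euler and Navier-Stokes Systems

\smallskip

by Fast Oscillating Forces: Optimal Regularity and Frequency}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract.} We determine how regular a force must be, and how fast it must oscillate, in order to make the long-time dynamics of the damped Euler system in a periodic box trivial. In every dimension, and uniformly in the viscosity, a force of size $\lambda$ in $C^{1+\gamma}$, $0<\gamma<1$, generates a periodic flow attracting all admissible weak solutions once the frequency exceeds $C\lambda^{(1+\gamma)/2\gamma}\alpha^{-1/\gamma}$, where $\alpha$ is the damping. This bound is optimal, and so is the bound $C\lambda/\alpha$ for smooth forces. In two dimensions a large mean flow stabilizes every non-resonant stationary force with continuous curl. For Lipschitz forces the phenomenon disappears: we give an explicit one for which stabilization fails at all large speeds.

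\section{Introduction}

A force that oscillates quickly in time has little effect on a dissipative fluid. The same applies to a stationary force acting on a fluid with large mean velocity, since such a force oscillates in the moving frame. Cyranka, Mucha, Titi and Zgliczy\'nski \cite{CMTZ} proved that, at high frequency, a single periodic flow attracts all regular solutions of the two-dimensional Navier-Stokes and damped Euler systems, and all Leray-Hopf solutions of the three-dimensional Navier-Stokes system. Their two-dimensional theorem assumes three bounded derivatives of a primitive of the curl of the force, and they do not treat the three-dimensional inviscid system. Related results for viscous models are in \cite{CZ,Vo}; for averaging in dissipative equations see \cite{Il}.

In this paper we extend the theorem of \cite{CMTZ} to the damped Euler system in all dimensions, and we find the range of forces and frequencies in which it is true. With viscosity, $H^{-1}$ regularity of the force is enough. Without viscosity, every H\"older class $C^{1+\gamma}$ is enough, the Lipschitz class is not, and the required frequency has a sharp dependence on $\gamma$. The obstruction is a thin shear layer created by the oscillations themselves.

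Several ingredients are known. The splitting of the force and the energy comparison with weak solutions follow \cite{CMTZ}. The use of $B^1_{\infty,1}$ for ideal fluids goes back to Vishik \cite{Vi}; see also \cite{BCD}. Our Lipschitz estimate in the plane exploits regularity along streamlines, in the spirit of \cite{Ch,Na}. The generation of a mean flow by oscillations is known as steady streaming \cite{Ri}. The instability of shear profiles with an inflection point is classical \cite{Lin}, and coupling velocity and vorticity estimates to obtain nonlinear instability is an idea of \cite{BGS}.

Section 2 fixes the setting and describes the results. Section 3 deals with two dimensions and Section 4 with arbitrary dimension. The counterexamples occupy Section 5. Two auxiliary facts are proved in the Appendix.

\section{Settings and motivation}

On $\T^n=(\R/2\pi\Z)^n$, $n\ge2$, we study
\begin{equation}\label{E}
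v_t+v\cdot\nabla v-\nu\Delta v+\alpha v+\nabla p=F,\qquad \div v=0,
\end{equation}
where $\alpha,\nu\ge0$ and $\kappa:=\alpha+\nu>0$. Velocities and forces are divergence-free and have zero spatial mean. The force is $F(x,t)=f(x,\Omega t)$, with $f$ being $2\pi$-periodic and of zero mean in its second variable. This includes both cases of \cite{CMTZ}.

\smallskip
\noindent{\bf Case (A):} $F=f(x+\Omega te_1)$, where $\int f\,dx_1=0$. After a Galilean transformation, \eqref{E} describes a flow with mean velocity $\Omega e_1$ and a stationary force:
\begin{equation}\label{EA}
v_t+u\cdot\nabla v-\nu\Delta v+\alpha v+\nabla p=f(x),\qquad u=\Omega e_1+v.
\end{equation}

\noindent{\bf Case (B):} $F=f(x)\sin\Omega t$.

\smallskip
Write $\|\cdot\|_p$ for the $L^p$ norm. A weak solution is {\it admissible} if it is weakly continuous in $L^2$, belongs to $L^2_{loc}H^1$ when $\nu>0$, and satisfies
\[
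\tfrac12\|v(t)\|_2^2+\int_s^t\big(\nu\|\nabla v\|_2^2+\alpha\|v\|_2^2\big)\le\tfrac12\|v(s)\|_2^2+\int_s^t(F,v)
\]
for $s=0$ and a.e. $s>0$, and all $t\ge s$. For $\nu>0$ these are the Leray-Hopf solutions. We call the system {\it stabilized} if it has a time periodic solution $v_{per}$ such that every admissible solution obeys
\begin{equation}\label{stab}
\|v(t)-v_{per}(t)\|_2\le e^{-\kappa t/2}\|v(0)-v_{per}(0)\|_2 .
\end{equation}
In outline, the results are as follows.

\smallskip
\noindent{\bf Results for the two-dimensional case:}

{\it 1. Continuous curl.} In case (A) the system is stabilized for large $\Omega$, uniformly in $\nu$, whenever $\alpha>0$ and $\rot f$ is continuous (Theorem \ref{T1}).

\smallskip
\noindent{\bf Results for three and more dimensions, valid also for $n=2$:}

{\it 2. Damped Euler system.} Stabilization holds for all $\alpha,\nu$ with $\kappa>0$ and all $f\in B^1_{\infty,1}$, with an explicit condition on $\Omega$ (Theorem \ref{T2}).

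{\it 3. Navier-Stokes system.} If $\nu>0$ and $n\le3$, then $f\in H^{-1}$ suffices (Theorem \ref{T3}).

\smallskip
\noindent{\bf Optimality:}

{\it 4.} For $\nu=0$ there is a Lipschitz force which is not stabilized for any large $\Omega$. The frequency bounds of Theorem \ref{T2} for H\"older and for smooth forces are sharp up to constants (Theorem \ref{T4}).

\smallskip
\noindent{\bf An illustrative model: one particle}

The following heuristic is not used in the proofs. A force of size $\lambda$ and frequency $\Omega$ shakes a particle with amplitude $\delta=\lambda/\Omega^2$. If $\rot F$ is $\gamma$-H\"older, its time average along the path is of size $\lambda\delta^\gamma$, although its average at any fixed point is zero. This sustains vorticity of size $\lambda\delta^\gamma/\alpha$, whose instabilities can beat the damping when $\lambda\delta^\gamma\gg\alpha^2$. For $\gamma=0$ this condition does not involve $\Omega$.

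\smallskip
\noindent{\bf Two basic estimates}

Below, $C$ and $c$ denote large and small positive constants, depending only on $n$ unless stated otherwise. Let $P$ be the Leray projector and $\Delta_j$, $j\ge0$, the dyadic blocks, with frequencies $2^{j-1}<|k|<2^{j+1}$. Put
\[
A=\alpha-\nu\Delta,\qquad \mathcal SF(t)=\int_0^\infty e^{-rA}F(t-r)\,dr .
\]
The usual heat kernel bound for dyadic blocks \cite[Chapter 2]{BCD} and the identity $\mathcal S\d_tH=H-A\mathcal SH$ give, in $L^\infty_tL^p_x$,
\begin{equation}\label{heat}
\|\Delta_j\mathcal SF\|\le C(\alpha+\nu4^j)^{-1}\|\Delta_jF\|,\qquad \|\Delta_j\mathcal S\d_tH\|\le C\|\Delta_jH\| .
\end{equation}

\begin{lemma}\label{Lav}
For $F=f(x,\Omega t)$ as above, $\|\mathcal SF\|\le C\|f\|/\Omega$ in $L^\infty_tL^p_x$, $1\le p\le\infty$. In particular $(\Omega\d_1+A)^{-1}$ has norm at most $C/\Omega$ on bounded functions with zero mean in $x_1$.
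\end{lemma}

\begin{proof}
The range $r\le1/\Omega$ contributes at most $\|f\|/\Omega$. In the remaining range integrate by parts twice, using periodic primitives of $f$ and $\|A^ie^{-rA}\|_{L^p\to L^p}\le Cr^{-i}$ for $i=0,1,2$.
\end{proof}

\begin{lemma}\label{Len}
Let $V$ solve \eqref{E} for $t\in\R$. Assume either that $F$ is bounded and $\|\nabla V\|_\infty\le\kappa/2$, or that $n\le3$, $\nu>0$, $F\in L^\infty H^{-1}$, $V\in L^2_{loc}H^1$ and $\|V\|_{L^\infty L^4}\le c\nu$. Then the system is stabilized with $v_{per}=V$. In case (A), $V$ corresponds to a stationary solution of \eqref{EA}.
\end{lemma}

\begin{proof}
In both situations $V$ satisfies the energy equality. After mollification in $x$, we may test the equation for an admissible $v$ with $V$, and conversely. For $w=v-V$ and the times $s$ allowed in the energy inequality this gives
\[
\tfrac12\|w(t)\|_2^2+\int_s^t\big(\nu\|\nabla w\|_2^2+\alpha\|w\|_2^2\big)\le\tfrac12\|w(s)\|_2^2-\int_s^t(w\cdot\nabla V,w).
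\]
The last integrand is bounded by $\frac\kappa2\|w\|_2^2$ in the first situation, and by $\|w\|_4\|\nabla w\|_2\|V\|_4\le\frac\nu2\|\nabla w\|_2^2$ in the second. So $y=\|w\|_2^2$ satisfies $y(t)+\kappa\int_s^ty\le y(s)$. Hence $y(t)\le y(r)$ for a.e. $r<t$, and therefore $(1+\kappa(t-s))y(t)\le y(s)$. Iterating over finer and finer partitions yields \eqref{stab}. Sending the initial time to $-\infty$ shows that $V$ is the only solution on $\R$ with the assumed bound. It therefore inherits the translation symmetries of $F$.
\end{proof}

\section{The two-dimensional case}

Consider \eqref{EA} with $n=2$ and $\alpha>0$. Let $g=\rot f\in L^\infty$, $g\neq0$, and set
\[
G=\|g\|_\infty,\qquad m(r)=\sup_{|h|\le r}\|g(\cdot+h)-g\|_\infty .
\]

\begin{theorem}\label{T1}
There is an absolute constant $c>0$ such that, in case (A), the system is stabilized for every $\nu\ge0$ provided that
\begin{equation}\label{crit2}
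\Omega\ge\alpha\quad\text{and}\quad m(G/\Omega^2)\le c\,\alpha^2 .
\end{equation}
If $\rot f$ is continuous, this holds for all large $\Omega$.
\end{theorem}

We construct the stationary solution in a form that will also serve in Section 5.

\begin{lemma}\label{Lst}
There is an absolute constant $C_0$ with the following property. Let $\Omega\ge C_0G/\alpha$, and let $M_0$ satisfy
\[
M_0\ge C_0\Big(\frac G\Omega+\frac{m(r)}\alpha\Big),\qquad\text{where } r=\frac{G+M_0^2}{\Omega^2}.
\]
If $M_0\le\alpha$ or $\nu=0$, then \eqref{EA} has a stationary solution with $\|\nabla v\|_\infty\le CM_0$.
\end{lemma}

\begin{proof}
The case $\nu=0$ follows by compactness from the case of small $\nu$. So let $\nu>0$, and assume that $M_0\le\alpha$ or that $\nu$ is small.

Given a bounded $\omega'$ of zero mean, with velocity $v'$, let $\mathcal T\omega'$ solve $((\Omega e_1+v')\cdot\nabla+A)\omega=g$. The map $\mathcal T$ is continuous and compact in $L^\infty$. By the Leray-Schauder principle it has a fixed point with $\|\omega\|_\infty<M_0$, provided that $\omega=\tau\mathcal T\omega$, $0\le\tau\le1$, and $M:=\|\omega\|_\infty\le M_0$ imply $M<M_0$. Such an $\omega$ belongs to $W^{2,p}$ for all $p<\infty$, and is the vorticity of a stationary solution $v$ with force $\tau f$. The maximum principle gives $\alpha M\le G$, so $\|v\|_\infty\le CM\le\Omega/2$. From $-\Delta p=\d_iv_j\d_jv_i$ we get $\|\nabla p\|_\infty\le C\|\nabla p\|_{W^{1,4}}\le CM^2$.

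\smallskip
{\it The Lipschitz bound.} We have $\|\nabla\omega\|_\infty^2\le CM\|\Delta\omega\|_\infty$ and $\nu\|\Delta\omega\|_\infty\le2G+2\Omega\|\nabla\omega\|_\infty$. Thus
\[
\nu\|\nabla\omega\|_\infty\le C\big(M\Omega+\sqrt{\nu MG}\big).
\]
We claim that
\begin{equation}\label{lip}
\|\nabla v\|_\infty\le C(M+G/\Omega)\le CM_0 .
\end{equation}
For $\nu\ge\Omega$ this follows from $\|\nabla v\|_\infty\le C\|\nabla\omega\|_\infty$. For $\nu\le\Omega$, the identity $|\Delta v|=|\nabla\omega|$ and the momentum equation give $|u\cdot\nabla v|\le C(M\Omega+G)$. A traceless $2\times2$ matrix is controlled by its antisymmetric part and its value on one unit vector. Hence $|\nabla v|\le C(|\omega|+|u\cdot\nabla v|/|u|)$, which proves \eqref{lip}.

\smallskip
{\it The size of the velocity.} Denote averages in $x_1$ by a bar. The right side of $(\Omega\d_1+A)v=\tau f-v\cdot\nabla v-\nabla p$ is at most $C(G+M_0^2)$. By Lemma \ref{Lav}, $\|v-\bar v\|_\infty\le Cr\Omega$. Moreover $\bar v_2=0$ and $A\bar v_1=-\overline{v_2\d_2v_1}$. Therefore
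\begin{equation}\label{vel}
\|v_2\|_\infty\le Cr\Omega,\qquad \|v_1\|_\infty\le C(1+M_0/\alpha)\,r\Omega .
\end{equation}

{\it The vorticity bound.} Let $g_r$ be the mollification of $g$ at scale $r$, and let $\varphi=\tau(\Omega\d_1+A)^{-1}g_r$. Then $\|g-g_r\|_\infty\le m(r)$, and Lemma \ref{Lav} gives $\|\varphi\|_\infty\le CG/\Omega$ and $\|\nabla\varphi\|_\infty\le Cm(r)/(r\Omega)$. We have
\[
(u\cdot\nabla+A)(\omega-\varphi)=\tau(g-g_r)-v\cdot\nabla\varphi .
\]
By \eqref{vel}, $|v_2\d_2\varphi|\le Cm(r)$, and the same bound holds for $v_1\d_1\varphi$ if $M_0\le\alpha$. If instead $\nu$ is small, then $\Omega|\d_1\varphi|=|\tau g_r-A\varphi|\le3G$, so $|v_1\d_1\varphi|\le CMG/\Omega\le C\alpha M/C_0$. In either case, for large $C_0$ the maximum principle yields $M\le C(G/\Omega+m(r)/\alpha)<M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\delta=G/\Omega^2$. Since $\bar g=0$ and $m$ is subadditive, $G\le m(\pi)\le(1+\pi/\delta)c\alpha^2$. Treating $\delta\le1$ and $\delta>1$ separately, and using $\Omega\ge\alpha$, we obtain $G/\Omega\le C\sqrt c\,\alpha$ and then $\delta\le C\sqrt c$.

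Put $M_0=2C_0(G/\Omega+m(\delta)/\alpha)$. Then $M_0\le C\sqrt c\,\alpha$. Since $m\le2G$, we also have $M_0^2\le C(G\delta+cG)\le G$ for small $c$. Thus $r\le2\delta$ and Lemma \ref{Lst} applies. It gives $\|\nabla v\|_\infty\le\alpha/2$, and Lemma \ref{Len} concludes the proof.
\end{proof}

\section{The 3d and higher dimensional case}

Define $[f]_s=\sum_j2^{js}\sup_t\|\Delta_jf(t)\|_\infty$. For the forces (A) and (B), this is the norm of the profile in $B^s_{\infty,1}$. Note that $\|\nabla f\|_\infty\le C[f]_1$ and $[f]_1^2\le[f]_0[f]_2$.

\begin{theorem}\label{T2}
Let $n\ge2$, $\kappa>0$ and $[f]_1<\infty$. Set
\[
\delta=\frac{[f]_0}{\Omega^2},\qquad K=\sum_j2^j\min\{1,2^j\delta\}\sup_t\|\Delta_jf\|_\infty .
\]
If $\Omega\ge\kappa$ and $K\le c\kappa^2$, then the system is stabilized and $\|\nabla v_{per}\|_\infty\le C\sqrt K$. These conditions hold for all large $\Omega$. If $\sup_t\|f\|_{C^{1+\gamma}}\le\lambda$ and $\lambda\ge\kappa^2$, they hold for
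\begin{equation}\label{thr}
\Omega\ge C_\gamma\,\lambda^{\frac{1+\gamma}{2\gamma}}\kappa^{-\frac1\gamma}\quad(0<\gamma<1),\qquad\quad \Omega\ge C_\gamma\,\frac\lambda\kappa\quad(\gamma>1).
\end{equation}
\end{theorem}

We deduce it from a statement that requires no periodicity in time.

\begin{proposition}\label{P1}
Let $F=F_0+\d_tH$ be bounded on $\T^n\times\R$, and suppose that
\[
R:=[F_0]_1+\big([H]_0+\kappa^{-1}[F_0]_0\big)[H]_2\le c\kappa^2 .
\]
Then \eqref{E} has a solution on $\R$ with $[v]_1\le C\sqrt R$.
\end{proposition}

\begin{proof}
{\it Viscosity dominates, $\nu\ge\alpha$.} By \eqref{heat}, $[\mathcal SF]_1\le C([F_0]_1/\kappa+[H]_1)\le C\sqrt R$, and
\[
[\mathcal SP(a\cdot\nabla b)]_1\le C\nu^{-1}\|a\cdot\nabla b\|_\infty\le C\nu^{-1}[a]_1[b]_1 .
\]
So $v\mapsto\mathcal SF-\mathcal SP(v\cdot\nabla v)$ is a contraction on a ball of radius $C\sqrt R$.

\smallskip
{\it Damping dominates, $\alpha>\nu$.} For divergence-free $a,b$ and $s\in\{0,1\}$, the Appendix gives
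\begin{equation}\label{com}
\sum_j2^{js}\sup_t\|\Delta_jP(a\cdot\nabla b)-a\cdot\nabla\Delta_jb\|_\infty\le C[a]_1[b]_s .
\end{equation}
Consequently $[P(a\cdot\nabla b)]_s\le C([a]_1[b]_s+[a]_0[b]_{s+1})$.

Truncate $F_0$ and $H$ smoothly in frequency; this increases $R$ by at most a constant factor. Let $h=\mathcal S\d_tH$ and $h_s=[h]_s$, so that $h_s\le C[H]_s$ and $h_1^2\le CR$. Let $v=h+W$ be the local smooth solution with $W(t_0)=0$. Then
\[
W_t+P(v\cdot\nabla W)+AW=F_0-P(v\cdot\nabla h).
\]
Let $X_s=[W]_s$, with suprema taken over $[t_0,t]$. Apply $\Delta_j$, the maximum principle for $\d_t+v\cdot\nabla+A$, and \eqref{com}. This gives
\begin{align*}
\alpha X_0&\le C[F_0]_0+C(X_1+h_1)(X_0+h_0),\\
\alpha X_1&\le C[F_0]_1+C(X_1+h_1)^2+C(X_0+h_0)h_2 .
\end{align*}
As long as $X_1+h_1\le c_1\alpha$, with $c_1$ a small constant, the first line gives $X_0\le C[F_0]_0/\alpha+h_0$. The second then gives $\alpha X_1\le CR$. Hence $X_1+h_1\le C\sqrt R\le c_1\alpha/2$ if $c$ is small. By continuity this bound persists. It controls $\|\nabla v\|_\infty$, so the smooth solution exists for all $t\ge t_0$.

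These solutions are uniformly Lipschitz in $x$, with $v_t$ bounded in $H^{-1}$. We let $t_0\to-\infty$ and remove the truncation by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take
\[
F_0=\sum_{2^j\delta>1}\Delta_jF,\qquad H=\frac1\Omega\sum_{2^j\delta\le1}\int_0^{\Omega t}\Delta_jf(x,\tau)\,d\tau .
\]
Then $[F_0]_1\le CK$, $[F_0]_0\le C\delta K$, $[H]_0\le C\delta\Omega$ and $[H]_2\le CK/(\delta\Omega)$. Thus $R\le CK+CK^2/(\kappa\Omega)\le CK$, and Proposition \ref{P1} and Lemma \ref{Len} apply. By dominated convergence, $K\to0$ as $\Omega\to\infty$. Finally, the bound $\|\Delta_jf\|_\infty\le C_\gamma\lambda2^{-j(1+\gamma)}$ gives $K\le C_\gamma\lambda(\lambda/\Omega^2)^{\min\{\gamma,1\}}$ for $\gamma\ne1$, whence \eqref{thr}.
\end{proof}

The bounds are uniform in $\nu$. So for $\nu=0$ and $\Omega>\alpha$, the estimate \eqref{stab} also passes to every weak vanishing viscosity limit of Leray-Hopf solutions. Such limits exist for all data in $L^2$; compare \cite{IKZ}.

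\smallskip
\noindent{\bf Rough forces in the viscous case}

For contrast with the next section, we record what a standard argument gives when $\nu>0$.

\begin{theorem}\label{T3}
Let $n\in\{2,3\}$, $\nu>0$, $\alpha\ge0$ and $\lambda=\|f\|_{L^\infty H^{-1}}<\infty$. The system is stabilized for $\Omega\ge C\lambda^8\nu^{-15}$.
\end{theorem}

\begin{proof}
Lemma \ref{Lav}, \eqref{heat} and Bernstein's inequality give
\[
\|\mathcal SF\|_{L^\infty L^4}\le C\lambda\sum_j2^{7j/4}\min\{\Omega^{-1},\nu^{-1}4^{-j}\}\le C\lambda\nu^{-7/8}\Omega^{-1/8}\le c\nu .
\]
In the same way $\|\mathcal SP\div(a\otimes b)\|_{L^\infty L^4}\le C\nu^{-1}\|a\otimes b\|_{L^\infty L^2}$. The contraction principle yields a solution with $\|V\|_{L^\infty L^4}\le2c\nu$. It lies in $L^2_{loc}H^1$, because $F-P\div(V\otimes V)\in L^\infty H^{-1}$. Now use Lemma \ref{Len}.
\end{proof}

\section{Failure of stabilization}

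\begin{theorem}\label{T4}
Let $\nu=0$, $\alpha>0$ and $n\ge2$. There are forces of type (A),
\[
f_0\in W^{1,\infty},\qquad f_\gamma\in C^{1+\gamma}\ \ (0<\gamma<1),\qquad f_\infty\in C^\infty,
\]
and constants $c_\gamma,\lambda_\gamma>0$, all independent of $\alpha$, with the following property. Consider \eqref{EA} with force $\lambda f_\gamma$, $\lambda\ge\lambda_\gamma\alpha^2$, in one of the situations
\begin{itemize}
\item[(i)] $\gamma=0$, and $\Omega$ is any number larger than some $\Omega_0(\lambda,\alpha)$;
\item[(ii)] $0<\gamma<1$ and $\Omega=c_\gamma\lambda^{(1+\gamma)/2\gamma}\alpha^{-1/\gamma}$;
\item[(iii)] $\gamma=\infty$ and $\Omega=c_\infty\lambda/\alpha$.
\end{itemize}
Then there is a stationary solution $v_*$ which is Lyapunov unstable in $L^2$, and there are admissible solutions which do not converge to $v_*$ in $L^2$. In particular, no solution attracts all the others. For $n=2$ the initial data of the non-convergent solutions are dense in $L^2$.
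\end{theorem}

Planar solutions are also solutions in higher dimensions, so we take $n=2$, with coordinates $(x,y)$. The scaling $(v,t,f,\Omega)\mapsto(v/\alpha,\alpha t,f/\alpha^2,\Omega/\alpha)$ reduces the problem to $\alpha=1$.

\subsection{The forces}

Fix an even $\rho\in C_c^\infty(-1,1)$, nonincreasing on $[0,1)$, with $\int\rho=1$. Put $b(x)=\pi|\cos x|\,\rho'(\sin x)$. This function is smooth, vanishes near the zeros of $\cos x$, and satisfies
\begin{equation}\label{b}
\fint b(x)h(\sin x)\,dx=\int\rho'(Z)h(Z)\,dZ
\end{equation}
for bounded $h$. In particular $b$ has zero mean. For $0\le\gamma<1$, let $\chi_\gamma$ be odd, $2\pi$-periodic, smooth outside $2\pi\Z$, and equal to $\sgn y\,|y|^\gamma$ on $[-1,1]$. Our forces are
\[
f=\nabla^\perp\Delta^{-1}g,\qquad g=\lambda\big(\cos x-b(x)\chi(y)\big),\qquad\nabla^\perp=(-\d_y,\d_x).
\]
Set $\delta=\lambda/\Omega^2$ and fix $\mu\ge1$. We consider two limits, in which $\ell$ will be the width of the layer:
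\begin{itemize}
\item[(I)] $\chi=\chi_\gamma$, \ $\ell=\delta\to0$, \ $\lambda\delta^\gamma=\mu$;
\item[(II)] $\chi=\ell^{-1}\rho(\cdot/\ell)*\chi_0$, \ $\lambda\delta=\mu\ell$, \ and $\ell\to0$, $\lambda\to\infty$ independently.
\end{itemize}
In (II) we set $\gamma=0$ in all formulas below, and we note that $\delta/\ell\to0$. In both limits
\[
\lambda\ge1,\qquad\delta\le\ell\to0,\qquad \Omega\to\infty,\qquad \lambda/\Omega=\Omega\delta=\sqrt{\lambda\delta}\to0 .
\]

Let $\psi=\Delta^{-1}g$. Since $\d_xg$ is bounded, $\nabla\d_x\psi$ is H\"older continuous with every exponent below one, and $\d_y^2\psi=g-\d_x^2\psi$. Hence $\|\nabla f\|_\infty\le C\lambda$. Moreover $f\in C^{1+\gamma}$ in (I) when $\gamma>0$, and $f\in C^\infty$ in (II). Since $\chi$ is odd, $f_2(x,0)=\lambda\sin x$.

The limiting shear profile will be $U=\rho*(\sgn Y\,|Y|^\gamma)$, $Y\in\R$. We show in the Appendix that there is $q>0$ such that Rayleigh's equation
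\begin{equation}\label{Ray}
-h''+q^2h+\frac{U''}{U-\beta}\,h=0,\qquad 0\ne h\in H^1(\R),
\end{equation}
has an isolated eigenvalue $\beta=i\sigma$ with $\sigma>0$.

\begin{proposition}\label{P2}
Let $\mu>2/(q\sigma)$. Sufficiently close to the limit (I) or (II), system \eqref{EA} has a stationary solution with Lipschitz vorticity, whose linearization has an eigenvalue with positive real part and an eigenfunction in $H^1$.
\end{proposition}

Limit (I) with $\gamma=0$ and $\mu=\lambda$ is situation (i) of the theorem. Limit (I) with $\gamma>0$ is situation (ii). Fixing a small $\ell$ in (II) gives situation (iii). In the next two subsections, constants may depend on $\gamma$ and $\mu$.

\subsection{The stationary solution}

Apply Lemma \ref{Lst} with $M_0=C_1\mu$, where $C_1$ is large and independent of $\mu$. Its hypotheses hold near the limit. Indeed, in (I) with $\gamma=0$ we have $m\le2G\le C\mu$. In the other cases $\lambda\to\infty$, so $r\le C\delta$ and again $m(r)\le C\mu$. We obtain a stationary solution with $\|v\|_{W^{1,\infty}}+\|\nabla p\|_{W^{1,4}}\le C$.

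Since $u_1\ge\Omega/2$, the stream function of $u$ is strictly monotone in $y$, and it is periodic in $x$. So the trajectory starting at $(0,s)$ closes up after one turn, at a time $T(s)=2\pi/N(s)$, where $N=\Omega+O(1)$. With $\Phi_t$ the flow of $u$, define
\[
\Lambda(\theta,s)=\Phi_{\theta/N(s)}(0,s)=(\theta,s)+\xi(\theta,s).
\]
For $t\le C/\Omega$, the map $\Phi_t-{\rm id}$ has Lipschitz constant $O(1/\Omega)$. It follows that $|T'|\le C/\Omega^2$, that $|N'|\le C$, and that $\Lambda$ is a bi-Lipschitz homeomorphism of $\T^2$ with $D\Lambda=I+O(1/\Omega)$. Differentiating the stream function along $\Lambda$ shows that the Jacobian is $J(s)=u_1(0,s)/N(s)$. In these coordinates $u\cdot\nabla=N(s)\d_\theta$. A tilde denotes composition with $\Lambda$, and we put $\bar\omega(s)=\fint\tilde\omega\,d\theta$.

\begin{lemma}\label{Llayer}
In both limits, for $Y\in\R$,
\begin{gather}
|N-\Omega|\le C\lambda\delta,\qquad \ell^{-1}\big(N(\ell Y)-N(0)\big)\to\mu U(Y),\qquad\bar\omega(\ell Y)\to-\mu U'(Y),\label{lay1}\\
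\ell\,\|\nabla(\tilde\omega-\bar\omega)\|_\infty\to0,\qquad \ell\,|\bar\omega'(\ell Y)|\le C(1+|Y|)^{\gamma-1}\quad(|Y|\le\pi/\ell).\label{lay2}
\end{gather}
The convergence of $N$ is locally uniform.
\end{lemma}

\begin{proof}
{\it Streamlines.} The momentum equation reads
\begin{equation}\label{newton}
N^2\d_\theta^2\xi=(f-v-\nabla p)\circ\Lambda .
\end{equation}
Since $\xi$ is periodic and $\xi(0,s)=0$, we get $|\xi|+|\d_\theta\xi|\le C\delta$. The circulation along a streamline is therefore
\begin{equation}\label{circ}
\Gamma(s)=N\int_0^{2\pi}|e_1+\d_\theta\xi|^2d\theta=2\pi N(s)+O(\Omega\delta^2),\qquad\Omega\delta^2=o(\delta).
\end{equation}
Multiplying \eqref{newton} by $\d_\theta\Lambda$ and integrating gives $\Gamma-2\pi\Omega=\oint f\cdot dl$. This is $O(\lambda\delta)$, because $\int f_1\,dx=0$ and $\|\nabla f\|_\infty\le C\lambda$. The first claim of \eqref{lay1} follows.

Hence $\tilde v=N\d_\theta\Lambda-\Omega e_1\to0$ uniformly. Then $\nabla p\to0$ in $L^4$, and also uniformly, thanks to the $W^{1,4}$ bound. For $s=O(\ell)$, equation \eqref{newton} now gives $\d_\theta^2\xi_2=\delta(\sin\theta+o(1))$. Thus
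\begin{equation}\label{wave}
\xi_2=-\delta\sin\theta+o(\delta),\qquad\d_\theta\xi_2=-\delta\cos\theta+o(\delta)\qquad\text{for } s=O(\ell).
\end{equation}

{\it The profile.} The vorticity equation $N\d_\theta\tilde\omega+\tilde\omega=\tilde g$ gives
\begin{equation}\label{conv}
\tilde\omega(\cdot,s)=E_{N(s)}*\tilde g(\cdot,s),\qquad E_N(\theta)=\frac{e^{-\theta/N}}{N(1-e^{-2\pi/N})},\quad0\le\theta<2\pi,
\end{equation}
and $\bar\omega=\fint\tilde g\,d\theta$. By \eqref{wave} and \eqref{b}, in (I) we have
\[
\bar\omega(\delta Y)\to-\mu\fint b(\theta)\,\sgn(Y-\sin\theta)\,|Y-\sin\theta|^\gamma d\theta=-\mu U'(Y).
\]
In (II), $\chi(y)=U(y/\ell)$ near zero. Taylor's formula gives
\[
\bar\omega(\ell Y)=-\lambda\fint b(\theta)\,U(Y+\xi_2/\ell)\,d\theta+O(\lambda\delta)\to\mu U'(Y)\fint b\sin\theta\,d\theta=-\mu U'(Y).
\]
By Stokes' theorem, $\Gamma(s)-\Gamma(0)=-2\pi\int_0^s\bar\omega J$. Since $\bar\omega$ is bounded, this and \eqref{circ} complete the proof of \eqref{lay1}.

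\smallskip
{\it Derivatives in (I).} We claim that for $|s|\le\pi$ and $0<h\le\delta$,
\begin{equation}\label{key}
\int_0^{2\pi}|\tilde g(\theta,s+h)-\tilde g(\theta,s)|\,d\theta\le C\lambda(\delta+|s|)^{\gamma-1}h .
\end{equation}
Write $(x,y)=\Lambda(\theta,s)$, and let $|\chi'|$ be the variation measure of $\chi$. The integrand is at most $C\lambda h+\lambda|b(x)|\,|\chi'|([y-2h,y+2h])$. If $|s|\ge C_2\delta$ with $C_2$ large, this interval stays at distance $|s|/2$ from $2\pi\Z$, and \eqref{key} follows.

If $|s|\le C_2\delta$, then $|y|\le C\delta$. The set where $b(x)\ne0$ is contained in two $\theta$-intervals on which $|\d_\theta y|\ge c\delta$, by \eqref{wave}. Changing variables and using Fubini's theorem, we get
\[
\int|b(x)|\,|\chi'|([y-2h,y+2h])\,d\theta\le C\delta^{-1}h\,|\chi'|([-C\delta,C\delta])\le Ch\delta^{\gamma-1}.
\]
This proves \eqref{key}, and with it the second claim of \eqref{lay2}.

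\smallskip
{\it Derivatives in (II).} Since $\int\d_yg\,dx=0$, we have
\[
|\bar\omega'(s)|=\Big|\fint\nabla g(\Lambda)\cdot\d_s\Lambda\,d\theta\Big|\le C\sup_{|y-s|\le C\delta}\big(\delta|\nabla^2g|+\Omega^{-1}|\nabla g|\big).
\]
This is at most $C/\ell$ for $|s|\le2\ell$, and at most $C$ for $2\ell\le|s|\le\pi$. The second claim of \eqref{lay2} follows.

\smallskip
Finally, in both limits the map $s\mapsto\tilde g(\cdot,s)\in L^1$ has Lipschitz constant at most $C\lambda/\ell$. Also $|E_N-\frac1{2\pi}|\le C/\Omega$ and $|\d_NE_N|\le C/\Omega^2$. So \eqref{conv} gives $|\d_s(\tilde\omega-\bar\omega)|\le C\lambda/(\ell\Omega)=o(1/\ell)$. The vorticity equation gives $|\d_\theta\tilde\omega|\le C\lambda/\Omega$.
\end{proof}

\subsection{Linear instability}

\begin{proof}[Proof of Proposition \ref{P2}]
Write $\{\varphi,\omega\}=\varphi_x\omega_y-\varphi_y\omega_x$. For ${\rm Re}\,z>-1$, the field $\nabla^\perp\varphi$ is an eigenfunction with eigenvalue $z$ exactly when $\Delta\varphi=-(z+1+u\cdot\nabla)^{-1}\{\varphi,\omega\}$. The right side is in $L^2$ for $\varphi\in H^1$. So we need a nonzero null vector of the form
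\[
a(\varphi,\psi)=\int\nabla\varphi\cdot\nabla\bar\psi-\int\bar\psi\,(z+1+u\cdot\nabla)^{-1}\{\varphi,\omega\}
\]
on $H^1(\T^2)/\mathbb C$, normed by $\|\nabla\varphi\|_2$.

Choose a closed disc $D\subset\{{\rm Im}\,\beta\ge\sigma/2\}$ centred at $i\sigma$, with no eigenvalue of \eqref{Ray} on $\d D$. Let $k$ be the integer nearest to $q/\ell$, and take
\[
z=-1-ikN(0)-iq\mu\beta,\qquad\beta\in D .
\]
Then ${\rm Re}\,z\ge-1+q\mu\sigma/2>0$. The operator $B(\beta)$ representing $a$ is holomorphic in $\beta$, and is a compact perturbation of the identity.

\smallskip
{\it Reduction to one mode.} Pass to the coordinates $(\theta,s)$. The Dirichlet form changes by a relative error $O(1/\Omega)$. In the second integral the Jacobian $J(s)$ commutes with the resolvent and is absorbed by the bracket. The resolvent acts on the $j$-th Fourier mode in $\theta$ as multiplication by $(z+1+ijN(s))^{-1}$.

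By \eqref{lay1}, $k|N(s)-N(0)|\le C\lambda=o(\Omega)$. Hence $|z+1+ijN|\ge|j-k|\Omega/4$ for $j\ne k$. For these $j$ we also have $|j-k|(1+|j|)\ge k/2$. Normalize $\tilde\psi$ to have zero mean. Since $\|\nabla\tilde\omega\|_\infty\le C/\ell$, the modes $j\ne k$ together contribute at most
\[
\frac C\ell\,\|\nabla\varphi\|_2\,\frac1{\Omega k}\|\nabla\psi\|_2\le\frac C\Omega\|\nabla\varphi\|_2\|\nabla\psi\|_2 .
\]
The $k$-th mode of $\tilde\psi$ has $L^2$ norm at most $C\ell\|\nabla\psi\|_2$. By \eqref{lay2}, we may therefore replace $\tilde\omega$ by $\bar\omega$ in the remaining term.

Define $h_\varphi$ by writing the $k$-th mode of $\tilde\varphi$ as $(\ell/2\pi)^{1/2}h_\varphi(s/\ell)e^{ik\theta}$. The Dirichlet integral of this mode is $\int(|h_\varphi'|^2+k^2\ell^2|h_\varphi|^2)\,dY$. Uniformly for $\beta\in D$, we have obtained
\begin{equation}\label{red}
a(\varphi,\psi)=\int\nabla\tilde\varphi\cdot\nabla\bar{\tilde\psi}+\int_{|Y|\le\pi/\ell}V_\ell\,h_\varphi\bar h_\psi\,dY+o(1)\|\nabla\varphi\|_2\|\nabla\psi\|_2,
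\end{equation}
where
\[
V_\ell(Y)=\frac{-ik\ell^2\,\bar\omega'(\ell Y)}{ik(N(\ell Y)-N(0))-iq\mu\beta}.
\]
Lemma \ref{Llayer} shows that $|V_\ell|\le C(1+|Y|)^{\gamma-1}$. It also shows that $V_\ell\rightharpoonup U''/(U-\beta)$ weakly-$*$ in $L^\infty$, along any sequence on which the parameters $\beta$ converge. Since $H^1\subset C_{loc}$ is compact and the bound on $V_\ell$ decays, the second integral in \eqref{red} passes to the limit whenever $h_\varphi$ and $h_\psi$ are bounded in $H^1$ and converge weakly on bounded intervals.

\smallskip
{\it The boundary of $D$.} Near the limit, $\|B(\beta)^{-1}\|\le C$ on $\d D$. Otherwise, by the Fredholm alternative, there is a sequence of unit vectors $\varphi$ and points $\beta\in\d D$ with $B(\beta)\varphi\to0$. Along a subsequence, $\beta$ converges and $h_\varphi$ converges weakly to some $h\in H^1(\R)$. Test \eqref{red} with functions $\psi$ having only the mode $k$, with a fixed $h_\psi\in C_c^\infty$. This shows that $h$ solves Rayleigh's equation, so $h=0$. But then \eqref{red} gives $a(\varphi,\varphi)\to1$, a contradiction.

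\smallskip
{\it The centre of $D$.} Let $\varphi$ have only the mode $k$, with $h_\varphi$ equal to an eigenfunction of \eqref{Ray} for $\beta=i\sigma$, cut off smoothly at $|Y|\sim1/\ell$. Its norm has a positive limit. For any bounded sequence $\psi$, passing to a weak limit of $h_\psi$ in \eqref{red} gives $a(\varphi,\psi)\to0$. Thus $B(i\sigma)\varphi\to0$.

If $B$ were invertible throughout $D$, the maximum principle would give $\|B(i\sigma)^{-1}\|\le C$, which is impossible near the limit. So $B(\beta)$ has a kernel for some $\beta\in D$.
\end{proof}

\subsection{Solutions that do not converge}

We now fix all parameters, let constants depend on them, and mark the stationary solution with a star. Since $\omega_*$ is Lipschitz, $u_*\in C^1$. Its flow is conjugate under $\Lambda$ to $(\theta,s)\mapsto(\theta+tN(s),s)$, so
\begin{equation}\label{flow}
\|D\Phi_t\|_\infty\le C(1+|t|).
\end{equation}

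We use the standard facts of Yudovich's theory \cite{Yu}. A datum with bounded vorticity generates a unique solution of this class for $t\in\R$. It satisfies the energy equality, and along its trajectories $X$,
\begin{equation}\label{lag}
\omega(X(t),t)=e^{-t}\omega(X(0),0)+\int_0^te^{-(t-s)}g(X(s))\,ds .
\end{equation}
Convergence of the data in $W^{1,p}$, $2\le p<\infty$, with uniformly bounded vorticities, implies convergence in $C([-T,T];W^{1,p})$. We call these {\it Yudovich solutions}.

\begin{lemma}\label{Lreg}
There are $\eta_0,C_*>0$ with the following property. Let $v$ be a Yudovich solution with $\omega(0)$ Lipschitz. Suppose that $\|v(t)-v_*\|_\infty$ is at most $\eta_0$ for $t\ge0$ and tends to zero. Then $\|\omega(t)-\omega_*\|_\infty\to0$, and $\|\nabla\omega(t)\|_\infty\le C_*$ for large $t$.
\end{lemma}

\begin{proof}
The difference $\zeta=\omega-\omega_*$ solves $\zeta_t+u\cdot\nabla\zeta+\zeta=-(v-v_*)\cdot\nabla\omega_*$, so $\|\zeta\|_\infty\to0$.

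For two trajectories $X,X'$ of $u$ and a time interval $I$ of length at most one, we have
\begin{equation}\label{trans}
\int_I|g(X)-g(X')|\le C\sup_I|X-X'| .
\end{equation}
This is clear in (II). In (I), by \eqref{wave}, the second component of $u_*$ does not vanish on ${\rm supp}\,b\times\{0\}$. So for small $\eta_0$ we have $|u_2|\ge c$ near that set, while $|u|\le C$. Thus, for Borel sets $E$ near zero, $X$ spends a time at most $C|E|$ in ${\rm supp}\,b\times E$ during $I$. Now \eqref{trans} follows by the Fubini argument used for \eqref{key}.

Next we show that $u(t)\to u_*$ in $C^1$. Let $l(s)=\log(20/|X(s)-X'(s)|)$. The log-Lipschitz bound for $v-v_*$ gives $|l'|\le C+C\|\zeta\|_\infty l$. Since $\|\zeta\|_\infty\to0$, we infer that
\[
l(t-\tau)\ge c_ve^{-\tau/8}l(t)-C\tau,\qquad0\le\tau\le t,
\]
where the subscript indicates dependence on $v$. If $l_0=l(t)$ is large, the right side is at least $\sqrt{l_0}$ for $\tau\le2\log l_0$. By \eqref{lag} and \eqref{trans},
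\[
|\omega(X(t),t)-\omega(X'(t),t)|\le C_v\big(e^{-\sqrt{l_0}}+l_0^{-2}\big).
\]
Hence $\|\Delta_j\zeta\|_\infty\le C_v\min\{\|\zeta\|_\infty,(1+j)^{-2}\}$. Summing over $j$ gives $\|v-v_*\|_{C^1}\le C_v\|\zeta\|_\infty^{1/2}\to0$.

By \eqref{flow}, we can fix $T_0$ with $\|D\Phi_{-T_0}\|_\infty<e^{T_0/2}$. After some time $t_1$, the backward flow of $u$ over intervals of length $T_0$ satisfies the same bound. Therefore
\[
|X(s)-X'(s)|\le Ce^{(t-s)/2}|X(t)-X'(t)|\qquad(t_1\le s\le t),
\]
with $C$ independent of $v$. For $s\le t_1$ the same holds with a constant $C_v$. Using \eqref{lag} and \eqref{trans} once more, we get $\|\nabla\omega(t)\|_\infty\le C+C_ve^{-t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
{\it Spectral splitting.} Identify the space $\mathcal H$ of mean-zero divergence-free $L^2$ fields with $H^{-1}$, through $\zeta=\rot w$. The linearized operator is
\[
L\zeta=-u_*\cdot\nabla\zeta-\zeta-w\cdot\nabla\omega_* .
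\]
By \eqref{flow}, the first two terms generate a group of norm at most $C(1+t)e^{-t}$ on $H^{-1}$ for $t\ge0$. The last term maps $H^{-1}$ boundedly into $L^2$, so it is compact on $H^{-1}$. A compact perturbation does not change the essential growth bound. Moreover, to the right of any line beyond that bound the spectrum consists of finitely many eigenvalues, and the semigroup splits accordingly \cite[IV.2.11--12 and V.3.1]{EN}.

By Proposition \ref{P2}, we thus have numbers $0<a_-<a_+$ and an invariant splitting $\mathcal H=\mathcal H_+\oplus\mathcal H_-$, with $\mathcal H_+$ finite dimensional and containing the unstable eigenfunction. In suitable equivalent norms, $e^{tL}$ expands $\mathcal H_+$ by at least $e^{a_+t}$ and has norm at most $e^{a_-t}$ on $\mathcal H_-$. Let $p_\pm(w)$ be the norms of the two components of $w$, and let $Z(w)=\|\rot w\|_2$.

\smallskip
{\it An invariant cone.} Let $v^1,v^2$ be Yudovich solutions such that, for $t\ge T$,
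\begin{equation}\label{near}
\|v^1-v_*\|_\infty\le\eta,\qquad\|\omega^2-\omega_*\|_\infty\le\eta,\qquad\|\nabla\omega^2\|_\infty\le C_* .
\end{equation}
For $w=v^1-v^2$ and $\zeta=\rot w$, we write the equation in two ways:
\[
\zeta_t+u^1\cdot\nabla\zeta+\zeta=-w\cdot\nabla\omega^2,\qquad\zeta_t=L\zeta-\div\big((v^1-v_*)\zeta+w(\omega^2-\omega_*)\big).
\]
The first form and Duhamel's formula for the second give, in the sense of Dini derivatives,
\[
Z'\le C_3(p_++p_-),\qquad p_+'\ge a_+p_+-C\eta Z,\qquad p_-'\le a_-p_-+C\eta Z .
\]
Set $Q=p_+-p_--\vartheta Z$ and $a_0=(a_++a_-)/2$. Choose $\vartheta\le(a_+-a_-)/(2C_3)$ so small that $Q(w_0)>0$ for some real smooth $w_0$. This is possible by approximating in $H^1$ the real or imaginary part of the eigenfunction. Then fix $\eta\le\min\{1,\eta_0\}$ with $2C\eta\le a_0\vartheta$. With these choices $Q'\ge a_0Q$. Since $Q\le C\|w\|_2$ and $w$ is bounded, \eqref{near} is incompatible with $Q(w(T))>0$.

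By interpolation, there is $\varepsilon_0>0$ such that $\|v-v_*\|_2\le\varepsilon_0$ and $\|\rot v\|_\infty\le G+2$ imply $\|v-v_*\|_\infty\le\eta$. Call this closed $L^2$ ball $\mathcal B$. By \eqref{lag}, the bound $\|\omega\|_\infty\le G+2$ is preserved forward in time. Since $\|\omega_*\|_\infty\le G$, we have proved:

\smallskip
\noindent$(*)$ {\it If $v^2$ satisfies the last two bounds of \eqref{near} for $t\ge T$, then for every small $\varepsilon>0$ the solution with $v^1(T)=v^2(T)+\varepsilon w_0$ lies outside $\mathcal B$ at some time $t>T$.}

\smallskip
Taking $v^2=v_*$ shows that $v_*$ is unstable.

\smallskip
{\it Repeated escape.} Let $\mathcal O$ be a nonempty open set of real data in $\mathcal H$. We may assume that all Yudovich solutions starting in $\mathcal O$ converge to $v_*$, since otherwise there is nothing to prove. Let $v^{(j)}$ be one of them, and let $t_j\ge0$ be given. We construct another one, $v^{(j+1)}$, which is arbitrarily close to $v^{(j)}$ in $C([0,t_j];W^{1,j+2})$ and lies outside $\mathcal B$ at some time $t_{j+1}>t_j+1$.

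Choose $T>t_j+1$ with $\|\omega^{(j)}(T)\|_\infty\le G+1$. Mollify $v^{(j)}(T)$ and solve forward and backward in time. The resulting solution $v^2$ is as close to $v^{(j)}$ on $[0,T]$ as we wish, and it starts in $\mathcal O$. If it is outside $\mathcal B$ at some time after $T$, take $v^{(j+1)}=v^2$. Otherwise Lemma \ref{Lreg} applies to $v^2$ from time $T$ on. Then $(*)$, used at a sufficiently late time and with small $\varepsilon$, provides $v^{(j+1)}$.

Make the successive differences small enough. Then $v^{(j)}$ converges in $C([0,T];W^{1,p})$, for all finite $T$ and $p$, to a solution $v$ with $v(0)\in\mathcal O$ and $\|v(t_j)-v_*\|_2\ge\varepsilon_0/2$ for all $j\ge1$. It satisfies the energy equality, so it is admissible.
\end{proof}

\subsection{Conclusions and open questions}

Theorems \ref{T2} and \ref{T4} determine, up to constants, the frequency needed to stabilize the damped Euler system for all forces in a large ball of $C^{1+\gamma}$, for every $\gamma\ge0$, $\gamma\neq1$, and every dimension. Here $\gamma=0$ stands for the Lipschitz class, where no frequency suffices. For $n=2$ and case (A), Theorem \ref{T1} covers $\gamma=1$ as well. Parts (i) and (ii) of Theorem \ref{T4} also show that the small constant in \eqref{crit2} cannot be replaced by an arbitrary one. By part (iii), the law $\Omega\sim\sqrt\lambda$, observed numerically in \cite{CMTZ} for the viscous Kolmogorov flow, does not extend to general smooth forces in the damped Euler system.

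Two questions are not settled here. Our counterexamples are of type (A), and we do not know whether the bounds remain sharp within the narrower class (B). Outside the setting of Theorem \ref{T1}, we also do not know whether $B^1_{\infty,1}$ can be replaced by $C^1$.

\section{Appendix}

{\it Proof of \eqref{com}.} Let $a_j=\sum_{|i-j|\le3}\sup_t\|\Delta_ia\|_\infty$ and $b_k=\sup_t\|\Delta_kb\|_\infty$. For fixed $j$, split $b=b^-+b^0+b^+$ into the blocks $k\le j-4$, $|k-j|\le3$ and $k\ge j+4$. The expression to be estimated equals
\[
\Delta_jP(a\cdot\nabla b^-)+[\Delta_jP,a\cdot\nabla]b^0+\Delta_jP\div(a\otimes b^+).
\]
The kernel of $\Delta_jP$ has bounded mass and first absolute moment $O(2^{-j})$. Taking the Fourier supports into account, we bound the three terms by a constant times
\[
a_j\sum_{k\le j-4}2^kb_k,\qquad\|\nabla a\|_\infty\sum_{|k-j|\le3}b_k,\qquad2^j\sum_{k\ge j+4}a_kb_k .
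\]
After multiplication by $2^{js}$, $s\in\{0,1\}$, each sums over $j$ to at most $C[a]_1[b]_s$.

\smallskip
{\it An eigenvalue of \eqref{Ray}.} The profile $U$ is smooth and odd, with $U'\ge0$, $U'(0)>0$ and $U''=O(|Y|^{\gamma-2})$. For $\gamma=0$ we have $U''=2\rho'$. For $\gamma>0$,
\[
U''(Y)=\gamma\int_0^1\rho'(Z)\big(|Y-Z|^{\gamma-1}-|Y+Z|^{\gamma-1}\big)\,dZ .
\]
In both cases $U''\le0$ on $(0,\infty)$ and $U''\not\equiv0$. So $V_0=U''/U$ is bounded and integrable, with $\int_0^\infty V_0<0$. Fix $q>0$ so small that $q+\int_0^\infty V_0e^{-2qY}dY<0$.

The potentials $V_\sigma=U''/(U-i\sigma)$ are dominated by $|V_0|$. They therefore depend continuously in $L^1$ on $\sigma\in[0,\infty]$, with $V_\infty=0$. Let $h_\sigma$ solve $-h''+(q^2+V_\sigma)h=0$ with $h_\sigma\sim e^{-qY}$ at $+\infty$. By the Volterra equation for $h_\sigma$, the function
\[
d(\sigma)={\rm Re}\big(h_\sigma'(0)\overline{h_\sigma(0)}\big)
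\]
is continuous, and $d(\infty)=-q<0$. Since $V_\sigma(-Y)=\overline{V_\sigma(Y)}$, the function $\overline{h_\sigma(-Y)}$ is the solution decaying at $-\infty$. The Wronskian of these two solutions is $\pm2d(\sigma)$.

Consider the form $\mathcal E(h)=\int_0^\infty\big(h'^2+(q^2+V_0)h^2\big)$. For $h\in C_c^\infty(0,\infty)$ it equals $\int\big(U^2((h/U)')^2+q^2h^2\big)$, so it is positive definite on $H^1_0(0,\infty)$. Since $\mathcal E(h_0)=-h_0(0)h_0'(0)$, it follows that $h_0(0)\ne0$. It also follows that $h_0$ minimizes $\mathcal E$ among functions with the same value at zero. Hence
\[
-d(0)=\mathcal E(h_0)\le h_0(0)^2\,\mathcal E(e^{-qY})<0 .
\]
So $d(\sigma)=0$ for some $\sigma>0$, and $i\sigma$ is an eigenvalue. It is isolated, because the Wronskian of the two decaying solutions is holomorphic for ${\rm Im}\,\beta>0$ and does not vanish identically.

\end{document}
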